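\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{cond}{Condition}[section]
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Absolute continuity of the density of states\\ for Landau Hamiltonians with Poisson impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quantum particle in the plane, subject to a constant magnetic field and to identical repulsive impurities at Poisson positions. Under a monotonicity condition on the outer part of the impurity profile, we prove that the integrated density of states is absolutely continuous and locally H\"older continuous. This holds at all energies, for every field strength and every concentration. For rapidly decreasing profiles that decay more slowly than every Gaussian, all H\"older exponents below one are admissible, which is false for Gaussian profiles at low concentration. The proof combines an average over the positions of screened clusters of impurities with a Carleman estimate whose weight is random.
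\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

Let $B>0$ and $\rho>0$, and let $u\in C^1(\R^2)$ be a nonnegative function such that, for some $\alpha>2$,
\begin{align}\label{decay}
u(x)+|\nabla u(x)|\le C(1+|x|)^{-\alpha},\qquad x\in\R^2.
\end{align}
Put $A(x)=\frac B2(-x_2,x_1)$ and $\Pi=(\Pi_1,\Pi_2)=-i\nabla-A$. The operator $H_0=\Pi_1^2+\Pi_2^2$ on $L^2(\R^2)$ is the \textit{Landau Hamiltonian}. Its spectrum consists of the infinitely degenerate \textit{Landau levels} $B,3B,5B,\dots$. Given a Poisson point process $\omega$ on $\R^2$ with intensity $\rho$, define
\[
H=H_0+V,\qquad V(x)=\sum_{y\in\omega}u(x-y).
\]
This is a standard model for an electron in a disordered two-dimensional sample in the quantum Hall regime; see the survey of Leschke et al.\ \cite{LMW}. Its \textit{density of states measure} is
\[
\nu(I)=\E\Tr\big[\one_{[0,1]^2}\,\one_I(H)\,\one_{[0,1]^2}\big],
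\]
and $N(E)=\nu((-\infty,E])$ is the \textit{integrated density of states}. The measure $\nu$ is carried by $[B,\infty)$, and it is purely atomic when $u\equiv0$.

We call $L>0$ \textit{admissible} if $BL^2\in2\pi\mathbb N$. In that case the magnetic translations $f\mapsto e^{iA(a)\cdot x}f(x-a)$, with $a=(L,0)$ and $a=(0,L)$, commute with each other and with $\Pi$. Functions fixed by both are called \textit{magnetic periodic}. Let $H_L$ be the operator $H_0+V$ on $\Lambda_L=(-L/2,L/2)^2$ with magnetic periodic boundary conditions.

\begin{prop}\label{limit}
(Hupfer et al.\ \cite{HLMW1}) Almost surely, the measures $I\mapsto L^{-2}\Tr\one_I(H_L)$ converge vaguely to $\nu$ as $L\to\infty$ through admissible values.
\end{prop}

The result in \cite{HLMW1} is stated for Dirichlet and for Neumann conditions. The version above follows because the eigenvalues of $H_L$ lie between the corresponding Neumann and Dirichlet eigenvalues, all of which are nonnegative.

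Disorder is expected to broaden the Landau levels into bands that have a density. This is well understood for \textit{alloy-type} models, in which the impurities sit on a lattice and have independent random strengths with a bounded density. After the work of Combes and Hislop \cite{CH} and Wang \cite{Wa} away from the Landau levels, H\"older continuity of $N$ at all energies was obtained by Combes et al.\ \cite{CHKR}, and Lipschitz continuity by Combes et al.\ \cite{CHK}. Gaussian random potentials were treated by Hupfer et al.\ \cite{HLMW2}. These proofs rest on a bound for the mean number of eigenvalues in a small set, known as a \textit{Wegner estimate} \cite{We}. They obtain it by varying a coupling constant on which the potential depends monotonically.

The Poisson model has no such coupling constant. Its only continuous variables are the positions of the impurities, and a displacement changes $V$ by a function whose integral is zero. Without a magnetic field, Germinet et al.\ \cite{GHK} proved localization at low energies by means of a weak Wegner estimate established scale by scale. Bourgain and Klein \cite{BK} proved log-H\"older continuity of $N$ for bounded potentials in dimensions up to three, also without a magnetic field. For $B>0$, Br\'ezin et al.\ \cite{BGI} computed the density of states for point impurities after projection onto the lowest Landau level. For the operator $H$ itself, we know of no published answer to the following.

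\smallskip
{\bf Question~1:} {\it Is $\nu$ absolutely continuous, and is $N$ H\"older continuous?}
\smallskip

Much more is known at the bottom of the spectrum, and it shows that the regularity found in alloy-type models cannot be expected here.

\begin{prop}\label{BLL}
(Broderix et al.\ \cite{BHKL}) Let $g_B(x)=\frac B{2\pi}e^{-B|x|^2/2}$. For all $t>0$,
\[
\int e^{-t(E-B)}\,\nu(dE)\ge\frac B{2\pi}\exp\Big\{-\rho\int_{\R^2}\big(1-e^{-t(g_B*u)(x)}\big)\,dx\Big\}.
\]
\end{prop}

If $u(x)\le Ce^{-|x|^2/(2\sigma^2)}$, the right-hand side is at least $ct^{-2\pi\rho(\sigma^2+1/B)}$ for $t\ge1$. A bound $N(B+\varepsilon)=O(\varepsilon^\theta)$ makes the left-hand side $O(t^{-\theta})$, and therefore forces
\begin{align}\label{obstruction}
\theta\le2\pi\rho(\sigma^2+1/B).
\end{align}
Erd\H{o}s \cite{E98,E01} determined the exact power of $\varepsilon$ in $N(B+\varepsilon)$ for compactly supported and for Gaussian $u$. For more slowly decaying profiles, $N(B+\varepsilon)$ vanishes faster than any power; see \cite{BHKL} and Hupfer et al.\ \cite{HLW}. These results concern the single energy $B$, and one may ask whether they reflect the behavior of $N$ on the whole spectrum.

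\smallskip
{\bf Question~2:} {\it Does the loss of regularity at low concentration disappear, at all energies, once $u$ decays more slowly than every Gaussian?}

\subsection{Main results}

We assume one of two conditions on the outer part of $u$. Neither restricts the nonnegative $C^1$ function $u$ on the disc $|x|<r_1$. Lebesgue measure is denoted by $|\cdot|$.

\begin{cond}\label{compact}
There are $0<r_1<r_0$ such that $u(x)=U(|x|)$ for $|x|\ge r_1$, where $U$ is nonincreasing, positive on $[r_1,r_0)$ and zero on $[r_0,\infty)$.
\end{cond}

\begin{cond}\label{tail}
There are $r_1>0$ and $\alpha>2$ such that $u(x)=U(|x|)$ for $|x|\ge r_1$, where $U(\infty)=0$ and $r\mapsto-r^{\alpha+1}U'(r)$ is positive and nonincreasing.
\end{cond}

Condition \ref{compact} gives \eqref{decay} for every $\alpha$, and Condition \ref{tail} gives it with the same $\alpha$.

\begin{thrm}\label{main}
Let $B,\rho,E_0>0$, and let $u$ satisfy Condition \ref{compact} or Condition \ref{tail}. There are $C,c>0$ and $\theta\in(0,1)$ such that every Borel set $I\subset[0,E_0]$ has the following properties.
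\begin{enumerate}
\item[(i)] For every admissible $L$,
\[
\E\Tr\one_I(H_L)\le CL^2\big(|I|^\theta+e^{-cL^2}\big).
\]
\item[(ii)] In infinite volume, $\nu(I)\le C|I|^\theta$.
\end{enumerate}
\end{thrm}

Since $I$ need not be an interval, the theorem answers both parts of Question 1.

\begin{cor}\label{density}
In the setting of Theorem \ref{main}, $N$ is locally H\"older continuous and $\nu(dE)=n(E)\,dE$, with $n\in L^p([0,E_0])$ for $1\le p<1/(1-\theta)$.
\end{cor}

\proof H\"older continuity and absolute continuity follow from (ii), since $E_0$ is arbitrary. For $I_t=\{E\in[0,E_0]:n(E)>t\}$ we have $t|I_t|\le\nu(I_t)\le C|I_t|^\theta$. Hence $|I_t|\le(C/t)^{1/(1-\theta)}$, which gives the integrability.\qed

\begin{exam}\label{ex1}
Let $u\not\equiv0$ be radial, nonincreasing and compactly supported. Then the density $n$ exists for all $B,\rho>0$, and on each bounded interval it belongs to $L^p$ for some $p>1$. If $2\pi\rho<B$, it is unbounded near $B$.
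\end{exam}

\proof Condition \ref{compact} holds, so Corollary \ref{density} applies. If $n$ were bounded near $B$, then \eqref{obstruction} would hold with $\theta=1$ and every $\sigma>0$.\qed

The next theorem concerns Question 2.

\begin{thrm}\label{main2}
Let $u$ satisfy Condition \ref{tail}, and suppose that $\log|U'(r)|=o(r^2)$ as $r\to\infty$. Then, for all $B,\rho,E_0>0$, the conclusions of Theorem \ref{main} hold with every $\theta\in(0,1-2/\alpha)$. In particular, $n\in L^p_{\rm loc}(\R)$ for $1\le p<\alpha/2$.
\end{thrm}

\begin{exam}\label{ex2}
Let $u(x)=g\exp\{-(1+|x|^2)^{\gamma/2}\}$ with $g,\gamma>0$, and fix $B>0$. Then $\nu$ is absolutely continuous for every $\rho>0$. Its density belongs to $L^p_{\rm loc}(\R)$ for all $\rho>0$ and all $p\in[1,\infty)$ if and only if $\gamma<2$.
\end{exam}

\proof The logarithmic derivative of $-r^{\alpha+1}U'(r)$ is $-\gamma r^{\gamma-1}(1+o(1))$, so Condition \ref{tail} holds for every $\alpha>2$. If $\gamma<2$, Theorem \ref{main2} applies. If $\gamma\ge2$, then $u(x)\le ge^{-|x|^2}$. By H\"older's inequality and \eqref{obstruction}, $n\in L^p_{\rm loc}$ then requires $1-1/p\le\pi\rho(1+2/B)$. For $p>1$ this fails when $\rho$ is small.\qed

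\begin{remark}
The method and its limits can be described as follows.

(a). Although a displacement of impurities never increases $V$ everywhere, it can increase every eigenvalue below $E_0$. In Section \ref{sec2} we expand a ring of impurities whose interior is covered by many other impurities. Eigenfunctions are small in the interior, which is the only place where $V$ decreases. Wegner estimates based on moving impurities were proved for the random displacement model by Klopp et al.\ \cite{KLNS}, near the bottom of the spectrum and by a different mechanism. Splitting $\omega$ into two independent parts is a device also used in \cite{GHK}. The average over the motion is controlled by the spectral shift method of Combes et al.\ \cite{CHN}.

(b). Such rings are sparse, and an eigenfunction may live in a region that contains none. A region of radius $R$ is free of them with probability $e^{-cR^2}$. A H\"older bound therefore requires a unique continuation estimate whose cost is at most $e^{CR^2}$. Continuation from one disc cannot provide this. Indeed, the ground state $(x_1+ix_2)^ke^{-B|x|^2/4}$ of $H_0$, with $k\approx BR^2/2$, lives near $|x|=R$ and is smaller by a factor $e^{-cR^2\log R}$ on the unit disc. We use all the rings at once, through a weighted $\bar\partial$-inequality of H\"ormander's type \cite{Ho}. Weights adapted to many small discs were used in such inequalities by Donnelly and Fefferman \cite{DF}. Our weight solves a random equation, similar to the landscape equation of Filoche and Mayboroda \cite{FM}, and the main point is that it has an exponential moment.

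(c). A term such as $e^{-cL^2}$ is necessary in Theorem \ref{main}(i). If $u$ has compact support, then with probability at least $e^{-CL^2}$ the potential vanishes on $\Lambda_L$, and $B$ is an eigenvalue. By \eqref{obstruction}, the exponent $\theta$ must depend on $\rho$ and $B$. We do not find its optimal value, and we do not treat attractive profiles, discontinuous profiles, or profiles that oscillate at the edge of their support.
\end{remark}

\section{Screened clusters of impurities}\label{sec2}

Throughout the proofs, $E_0>0$ is fixed and one of Conditions \ref{compact} and \ref{tail} is in force. Constants $C,c>0$ may depend on $B,\rho,u,E_0$ and on exponents that have been fixed, but never on $L$, $I$ or $\omega$.

Magnetic periodic functions have periodic modulus, their class is preserved by $\Pi_j$ and by multiplication by periodic functions, and integration by parts on $\Lambda_L$ produces no boundary terms. Since $V\ge0$, the diamagnetic inequality bounds the kernel of $R=(H_L+1)^{-1}$ in modulus by that of $(1-\Delta)^{-1}$ on the torus. Thus, if $(\psi_k)$ is an orthonormal eigenbasis of $H_L$ with eigenvalues $(\lambda_k)$, then for almost every $x$,
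\begin{align}\label{kernel}
\sum_k\frac{|\psi_k(x)|^2}{(1+\lambda_k)^2}=\int_{\Lambda_L}|R(x,y)|^2\,dy\le\frac1{L^2}\sum_{\xi\in(2\pi/L)\Z^2}\frac1{(1+|\xi|^2)^2}\le C.
\end{align}
In particular, for $I\subset[0,E_0]$,
\begin{align}\label{ldos}
\Theta_I(x):=\sum_{\lambda_k\in I}|\psi_k(x)|^2\le C,\qquad \Tr\one_I(H_L)=\int_{\Lambda_L}\Theta_I\le CL^2.
\end{align}
This proves the finite-volume estimates for bounded $L$, so we may assume that $L$ is large.

The first task is to find a motion of finitely many impurities that increases the potential outside a disc.

\begin{lemma}\label{ring}
There are distinct points $a_1,\dots,a_J$, unit vectors $v_1,\dots,v_J$, and numbers $\eta,c_0>0$ and $0<b<b'$ with the following property. If $|y_j-a_j|\le\eta$ for all $j$, then
\[
W(x)=-\sum_{j=1}^Jv_j\cdot\nabla u(x-y_j)
\]
satisfies $W(x)\ge0$ for $|x|\ge b$ and $W(x)\ge c_0$ for $b\le|x|\le b'$. Under Condition \ref{tail} one can also arrange that
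\begin{align}\label{Wtail}
W(x)\ge|U'(|x|)|/|x|,\qquad|x|\ge b.
\end{align}
\end{lemma}

\proof Write $d_j=|x-y_j|$ and $\beta_j=v_j\cdot(x-y_j)$.

Suppose first that Condition \ref{compact} holds. By scaling we may take $r_0=1$. Let $a_j=v_j=(\cos\frac{2\pi j}J,\sin\frac{2\pi j}J)$. Choose $r_2\in(r_1\vee\frac34,1)$ with $U'(r_2)<0$, and then $b,b'$ with
\[
1+(r_1\vee\tfrac34)<b<b'<1+r_2.
\]
Let $\eta<\frac1{10}\wedge(b-1-r_1)$ and $|x|\ge b$. Then all $d_j$ exceed $r_1$, so $W(x)=\sum_j|U'(d_j)|\beta_j/d_j$. Only indices with $d_j<1$ contribute, and for them
\[
\beta_j\ge\tfrac12\big(|x|^2-1-|x-v_j|^2\big)-\eta\ge\tfrac12\big(\tfrac{49}{16}-1-\tfrac{121}{100}\big)-\tfrac1{10}>\tfrac14.
\]
Hence $W(x)\ge0$. If also $|x|\le b'$, there is a unit vector at distance exactly $r_2$ from $x$. When $J$ is large and $\eta$ is small, some index therefore has $|U'(d_j)|\ge|U'(r_2)|/2$. This gives $W(x)\ge|U'(r_2)|/8$.

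Now suppose that Condition \ref{tail} holds. Let $J=4$, and let $a_j=v_j$ run through $(\pm1,0)$ and $(0,\pm1)$. The function $\Psi(r)=-r^3U'(r)$ is positive and nonincreasing on $[r_1,\infty)$. For small $\eta$ and $r=|x|\ge b:=\eta^{-1}\vee(r_1+2)$,
\begin{align}\label{split}
W(x)=\Psi(r)\sum_j\frac{\beta_j}{d_j^4}+\sum_j\big(\Psi(d_j)-\Psi(r)\big)\frac{\beta_j}{d_j^4}.
\end{align}
Let $F(x)=x/|x|^4$. Since $\sum_jv_j=0$, Taylor's formula gives
\[
\sum_j\frac{\beta_j}{d_j^4}=\sum_jv_j\cdot F(x-y_j)=-2\operatorname{div}F(x)+O(\eta r^{-4})=(4+O(\eta))\,r^{-4}.
\]
So the first term of \eqref{split} is at least $|U'(r)|/r$ when $\eta$ is small.

It remains to check that the second sum in \eqref{split} is nonnegative. Put $t_j=v_j\cdot x/r$. For small $\eta$,
\[
|d_j-r+t_j|\le\tfrac18,\qquad|r^3\beta_jd_j^{-4}-t_j|\le\tfrac18.
\]
Every term with $|t_j|>\frac18$ is therefore nonnegative. There are two opposite vectors, which we label $+$ and $-$, with $t_+=-t_-\ge1/\sqrt2$. Their two terms add up to at least $\frac12r^{-3}(\Psi(d_+)-\Psi(d_-))$. If one of the other two indices has $|t_j|\le\frac18$, then both $d_j$ and $r$ lie in $[d_+,d_-]$, and its term is at least $-\frac14r^{-3}(\Psi(d_+)-\Psi(d_-))$. The sum is thus nonnegative, and \eqref{Wtail} follows. Take $b'=b+1$.\qed

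We decrease $\eta$ so that the closed squares $S_j$ of side $\eta$ centered at $a_j$ are disjoint. Fix a smooth real function $\zeta$, equal to $1$ on $\{|x|\le b\}$ and supported in $\{|x|<b'\}$, and set
\[
C_0=\|\nabla\zeta\|_\infty^2/c_0,\qquad M=E_0+1+2C_0J\|\nabla u\|_\infty.
\]
Since $u$ is continuous, nonnegative and not identically zero, some finite sum of translates of $u$ exceeds $M$ on $\{|x|\le b'\}$. This remains true when the centers are moved slightly. Let $Q$ be an open square of side $\ell_0\ge1$, centered at the origin, that contains these centers, the squares $S_j$ and the disc $\{|x|\le b'\}$.

Tile $\Lambda_L$ by squares of side $L/\lfloor L/\ell_0\rfloor\in[\ell_0,2\ell_0)$, and extend the tiling to $\R^2$. Let $\mathcal Z$ be the set of centers, let $Q_z$ be the tile with center $z$, and put $\mathcal Z_L=\mathcal Z\cap\Lambda_L$. Write $\omega$ as the union of two independent Poisson processes $\omega'$ and $\omega''$ of intensity $\rho/2$. We call $z\in\mathcal Z_L$ \textit{active} if
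\begin{enumerate}
\item[(A1)] $\omega'$ has exactly one point, denoted by $z+y_j$, in each square $z+S_j$;
\item[(A2)] $\sum_{y\in\omega''\cap(z+Q)}u(x-y)\ge M$ whenever $|x-z|\le b'$.
\end{enumerate}
The sites are active independently, with a common positive probability that does not depend on $L$. For an active site, let
\[
W_z(x)=-\sum_{j=1}^Jv_j\cdot\nabla u(x-z-y_j),\qquad O_z=\{x:|x-z|<b\}.
\]
The function $W_z$ changes sign, but its mean in any eigenstate with energy at most $E_0$ is nonnegative.

\begin{prop}\label{positive}
If $z$ is active and $H_L\psi=\lambda\psi$ with $\lambda\le E_0$, then
\[
\int_{O_z}\big(|\psi|^2+|\Pi\psi|^2\big)+\int_{\Lambda_L\setminus O_z}W_z|\psi|^2\le C\langle\psi,W_z\psi\rangle.
\]
\end{prop}

\proof Let $T\ge0$ be the second integral, and put $\zeta_z=\zeta(\cdot-z)$. Test the eigenvalue equation against $\zeta_z^2\psi$ and take real parts. By Lemma \ref{ring},
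\[
\|\Pi(\zeta_z\psi)\|^2+\int(V-\lambda)\zeta_z^2|\psi|^2=\int|\nabla\zeta_z|^2|\psi|^2\le C_0T.
\]
By (A2), $V\ge M$ on the support of $\zeta_z$. Hence
\[
\int_{O_z}|\Pi\psi|^2+(M-E_0)\int_{O_z}|\psi|^2\le C_0T.
\]
Since $|W_z|\le J\|\nabla u\|_\infty$, the choice of $M$ gives $\int_{O_z}|W_z||\psi|^2\le T/2$. Therefore $\langle\psi,W_z\psi\rangle\ge T/2$, and the assertion holds with $C=2(1+C_0)$.\qed

Let $\mathscr F_z$ be the $\sigma$-algebra generated by $\omega''$, the restriction of $\omega'$ to the complement of $\bigcup_j(z+S_j)$, and the numbers of points of $\omega'$ in the squares $z+S_j$. The set of active sites and all the counts $\omega(Q_{z'})$, $z'\in\mathcal Z$, are $\mathscr F_z$-measurable.

\begin{prop}\label{average}
Let $1<p<\alpha/2$. For every Borel set $I\subset[0,E_0]$, on the event that $z$ is active,
\[
\E\big[\Tr\big(\one_I(H_L)W_z\big)\,\big|\,\mathscr F_z\big]\le C|I|^{1-1/p}.
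\]
\end{prop}

\proof Conditionally on $\mathscr F_z$, the vector $(y_1,\dots,y_J)$ is uniform on the convex set $S_1\times\dots\times S_J$. By Fubini's theorem it suffices to bound the integral of the trace along any segment $(y_j+sv_j)_{j\le J}$, $s_1\le s\le s_2$, contained in this set.

Let $V(s)$, $H(s)$ and $W_z(s)$ be the corresponding objects. The map $s\mapsto V(s)$ is $C^1$ in the supremum norm, with derivative $W_z(s)$. Let $n_i(E)$ be the number of eigenvalues of $H(s_i)$ that do not exceed $E$. For $f\in C_c^\infty(\R)$ and $F(\lambda)=-\int_\lambda^\infty f$, we have $\frac d{ds}\Tr F(H(s))=\Tr(f(H(s))W_z(s))$. Integration gives the Birman--Solomyak formula \cite{BS},
\begin{align}\label{BSformula}
\int_{s_1}^{s_2}\Tr\big(f(H(s))W_z(s)\big)\,ds=\int f(E)\big(n_1(E)-n_2(E)\big)\,dE.
\end{align}
Both sides are integrals of $f$ against signed measures of locally finite variation, so \eqref{BSformula} extends to $f=\one_I$. By H\"older's inequality, it remains to prove that
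\begin{align}\label{ssf}
\|n_1-n_2\|_{L^p([0,E_0])}\le C.
\end{align}

For $r>0$, write $\|K\|_r$ for the $\ell^r$ quasi-norm of the singular values of $K$. We use the following theorem of Combes et al.\ \cite{CHN}: if $K_1,K_2$ are self-adjoint and $\|K_1-K_2\|_{1/p}<\infty$, then their spectral shift function has $L^p(\R)$ norm at most $\|K_1-K_2\|_{1/p}^{1/p}$. Fix an integer $k$ such that $r:=(k+1)/p\ge2$, and let $R_i=(H(s_i)+1)^{-1}$. For almost every $E\ge0$, the spectral shift function of $R_1^k,R_2^k$ at the point $(1+E)^{-k}$ is $n_1(E)-n_2(E)$, up to sign. So \eqref{ssf} will follow from
\begin{align}\label{schatten}
\|R_1^k-R_2^k\|_{1/p}\le C.
\end{align}

Consider the smooth periodic function
\[
\varrho(x)=\Big(4\alpha^2+\frac{L^2}{\pi^2}\sum_{i=1}^2\sin^2\frac{\pi(x_i-z_i)}L\Big)^{1/2}.
\]
It satisfies $|\nabla\varrho|\le1$, $|\Delta\varrho|\le3/\varrho$ and $2\alpha\le\varrho\le2\alpha+|x-z|$. Moreover $\int_{\Lambda_L}\varrho^{-\alpha/p}\le C$, since $\alpha/p>2$.

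Let $R$ be $R_1$ or $R_2$, and let $w=\varrho^{-a}$ with $0\le a\le\alpha$. Then $|\nabla w|\le w/2$ and $|\Delta w|\le Cw$. For $f=R\phi$,
\[
\operatorname{Re}\langle w^2f,\phi\rangle\ge\|w\Pi f\|^2+\|wf\|^2-\|wf\|\,\|w\Pi f\|,
\]
so $\|w\Pi f\|+\|wf\|\le C\|w\phi\|$. As $R^{-1}(wf)=w\phi-2i\nabla w\cdot\Pi f-(\Delta w)f$, we obtain the operator norm bound
\begin{align}\label{conj}
\|R^{-1}wRw^{-1}\|\le C.
\end{align}

By \eqref{kernel}, $\|qR\|_2\le C\|q\|_{L^2}$ for every function $q$, and clearly $\|qR\|\le\|q\|_{L^\infty}$. Interpolation (see Simon \cite{Si}) gives $\|qR\|_r\le C\|q\|_{L^r}$. Now take $q=\varrho^{-\alpha/(k+1)}$, so that $\|q\|_{L^r}\le C$. The identity
\[
q^jR^j=(qR)\,\big(R^{-1}q^{j-1}Rq^{1-j}\big)\,\big(q^{j-1}R^{j-1}\big),
\]
together with \eqref{conj} and H\"older's inequality for singular values, shows by induction that $\|q^jR^j\|_{r/j}\le C$ for $1\le j\le k$. Finally,
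\[
R_1^k-R_2^k=\sum_{j=1}^kR_1^j\big(V(s_2)-V(s_1)\big)R_2^{k+1-j},
\]
and $|V(s_2)-V(s_1)|\le C\varrho^{-\alpha}=Cq^j q^{k+1-j}$ by \eqref{decay}. Each summand is thus bounded in the quasi-norm of index $r/(k+1)=1/p$. This proves \eqref{schatten}.\qed

\section{Proof of main results}

\subsection{Exponential moments of a random weight}

The potential is not bounded uniformly in $\omega$, so we introduce a smooth periodic majorant. With $\langle x\rangle=(1+|x|^2)^{1/2}$, put
\[
m(x)=C_1\sum_{z\in\mathcal Z_L}\Big(1+\sum_{z'\in\mathcal Z}\frac{\omega(Q_{z'})}{(1+|z-z'|)^{\alpha}}\Big)\sum_{k\in\Z^2}e^{-\langle x-z-Lk\rangle}.
\]
This function is $\mathscr F_z$-measurable for every $z$. If $C_1$ is large enough, then
\begin{align}\label{mprop}
m\ge1+B+E_0+V\ \text{ on }\Lambda_L,\qquad|\nabla m|\le m,\qquad\Delta\log m\ge-2.
\end{align}
The first bound follows from \eqref{decay}. The other two follow from $|\nabla\langle x\rangle|\le1$, $\Delta\langle x\rangle\le2$ and the general inequality $\Delta\log\sum_je^{f_j}\ge\inf_j\Delta f_j$.

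\begin{lemma}\label{mmoment}
We have $\E m(x)\le C$ for all $x$. If $f\ge0$ is deterministic and vanishes outside a translate of $\Lambda_L$, then
\[
\E\exp\Big\{\int fm\Big\}\le\exp\Big\{C\int\big(e^{Cf}-1\big)\Big\}.
\]
\end{lemma}

\proof Write $m(x)=m_0(x)+\sum_{z'\in\mathcal Z}\Gamma(x,z')\,\omega(Q_{z'})$. The functions $m_0$ and $\Gamma$ are deterministic, nonnegative and periodic in $x$. For some constant $C_2$,
\[
m_0\le C_2,\qquad\sum_{z'}\Gamma(x,z')\le C_2,\qquad\int_{\Lambda_L}\Gamma(x,z')\,dx\le C_2.
\]
The counts $\omega(Q_{z'})$ are independent Poisson variables with mean at most $4\rho\ell_0^2$. This gives the first assertion, and also
\[
\log\E\exp\Big\{\int fm\Big\}\le C_2\int f+4\rho\ell_0^2\sum_{z'}\Big(e^{\int f\,\Gamma(\cdot,z')}-1\Big).
\]
By Jensen's inequality, the term with index $z'$ is at most $C_2^{-1}\int\Gamma(\cdot,z')(e^{C_2f}-1)$. Summing over $z'$ completes the proof.\qed

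Fix a smooth function $\chi_0$ with $\one_{\{|x|\le b/2\}}\le\chi_0\le\one_{\{|x|<b\}}$, and set
\[
\chi(x)=\sum_{z\text{ active}}\ \sum_{k\in\Z^2}\chi_0(x-z-Lk).
\]
Then $0\le\chi\le1$. If at least one site is active, the equation
\begin{align}\label{heq}
-\Delta h+\chi h=m
\end{align}
has a unique $L\Z^2$-periodic solution $h$, which is smooth and positive. The function $h$ will be our Carleman weight.

\begin{prop}\label{weight}
There is an event $\Omega_L$, on which at least one site is active, such that $\Pb(\Omega_L^c)\le Ce^{-cL^2}$ and
\[
\Pb\big(\Omega_L\cap\{h(x)>t\}\big)\le Ce^{-ct},\qquad x\in\R^2,\ t\ge0.
\]
\end{prop}

\proof Let $G_r(x)=\frac1{2\pi}\log^+(r/|x|)$, the Green function of $-\Delta$ in the disc of radius $r$ with pole at the center. Put $r_*=16\ell_0$. For $z\in\mathcal Z$ and $r_*\le r\le L/2$, we say that $r$ is \textit{good at} $z$ if
\begin{align}\label{good}
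(G_r*\chi)(y)\ge c_1r^2\quad\text{and}\quad(G_r*m)(y)\le C_3r^2\qquad\text{for all }y\in Q_z.
\end{align}
We claim that $c_1$ and $C_3$ can be chosen so that
\begin{align}\label{goodprob}
\Pb(r\text{ is not good at }z)\le Ce^{-cr^2}.
\end{align}

At least $cr^2$ points of $\mathcal Z$ lie within distance $r/4$ of $z$, and they are distinct modulo $L\Z^2$. By the Chernoff bound, a fixed proportion of them are congruent to active sites, except with probability $e^{-cr^2}$. The discs of radius $b/2$ around these points lie within distance $r/2$ of every $y\in Q_z$, and $G_r\ge(\log2)/(2\pi)$ on $\{|x|\le r/2\}$. This gives the first inequality in \eqref{good}.

For the second, $|\nabla m|\le m$ implies $(G_r*m)(y)\le C(G_r*m)(z)$ for $y\in Q_z$. Apply Lemma \ref{mmoment} to $f=\varepsilon G_r(\cdot-z)$, with the constant $\varepsilon$ chosen so that $e^{Cf(x)}=r/|x-z|$ for $|x-z|<r$. We get $\E\exp\{\varepsilon(G_r*m)(z)\}\le e^{Cr^2}$. Markov's inequality now proves \eqref{goodprob} for large $C_3$.

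For $y\in Q_z$, let $r(y)$ be the least integer in $[r_*,L/2]$ that is good at $z$. Let $\Omega_L$ be the event that such an integer exists for every $z$. By periodicity only $z\in\mathcal Z_L$ need be considered, so \eqref{goodprob} gives $\Pb(\Omega_L^c)\le Ce^{-cL^2}$. On $\Omega_L$ we have $\chi\not\equiv0$ and $r(y)\le L/2$. Hence, for all $z\in\mathcal Z$ and $t\ge0$,
\begin{align}\label{rtail}
\Pb\big(\Omega_L\cap\{r(z)>t\}\big)\le Ce^{-ct^2}.
\end{align}

Fix a configuration in $\Omega_L$ and a point $y$. Under $\mathbf E_y$, let $X$ be a Brownian motion with generator $\Delta$ started at $y$. Let $\tau$ be its exit time from the disc of radius $r(y)$ around $y$, and put $Z=\int_0^\tau\chi(X_s)\,ds$. By \eqref{good} and Brownian scaling,
\[
\mathbf E_yZ\ge c_1r(y)^2,\qquad\mathbf E_yZ^2\le\mathbf E_y\tau^2=Cr(y)^4.
\]
The Paley--Zygmund inequality shows that $Z\ge c_1/2$ with probability bounded below. Thus $\mathbf E_ye^{-Z}\le1-c_2$ for a constant $c_2\in(0,1)$. The Feynman--Kac formula for \eqref{heq} now gives
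\begin{align}\label{recursion}
h(y)\le\mathbf E_y\int_0^\tau m(X_s)\,ds+\mathbf E_y\big[e^{-Z}h(X_\tau)\big]
\le C_3r(y)^2+(1-c_2)\sup_{|y'-y|\le r(y)}h(y').
\end{align}

To iterate this bound, fix $x$ and define
\[
K=1\vee\sup_y\big(r(y)-|y-x|^{1/2}\big),\qquad h_j=\sup_{|y-x|\le j^2K^2}h(y),\quad j\ge0.
\]
If $|y-x|\le j^2K^2$, then $r(y)\le(j+1)K$ and $|y-x|+r(y)\le(j+1)^2K^2$. So \eqref{recursion} yields
\[
h_j\le C_3(j+1)^2K^2+(1-c_2)h_{j+1}.
\]
Since $h$ is bounded, it follows that
\[
h(x)=h_0\le C_3K^2\sum_{j\ge0}(j+1)^2(1-c_2)^j=CK^2.
\]
Finally, \eqref{rtail} gives, for $t\ge1$,
\[
\Pb\big(\Omega_L\cap\{K>t\}\big)\le C\sum_{z\in\mathcal Z}e^{-ct^2-c\operatorname{dist}(x,Q_z)}\le Ce^{-ct^2}.
\]
The last two displays prove the proposition.\qed

\subsection{Proof of Theorem \ref{main}}

Let $D=\Pi_1+i\Pi_2$ and $D^*=\Pi_1-i\Pi_2$. Since $[\Pi_1,\Pi_2]=iB$, we have $D^*D=H_0-B$. The following is the magnetic form of the basic weighted inequality for $\bar\partial$ \cite{Ho}. All integrals in this subsection are over $\Lambda_L$.

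\begin{lemma}\label{carleman}
Let $\varphi$ be smooth, real and periodic, and let $f\in H^1_{\rm loc}(\R^2)$ be magnetic periodic. Then
\[
\int e^{2\varphi}|Df|^2\ge2\int(\Delta\varphi-B)e^{2\varphi}|f|^2,\qquad
\int e^{2\varphi}|D^*f|^2\ge2\int(\Delta\varphi+B)e^{2\varphi}|f|^2.
\]
\end{lemma}

\proof By density we may assume that $f$ is smooth. We have $e^\varphi De^{-\varphi}=P_1+iP_2$, where $P_1=\Pi_1-\partial_2\varphi$ and $P_2=\Pi_2+\partial_1\varphi$ are symmetric and $i[P_1,P_2]=\Delta\varphi-B$. For $g=e^\varphi f$,
\[
\|(P_1+iP_2)g\|^2=\|(P_1-iP_2)g\|^2+2\langle g,i[P_1,P_2]g\rangle,
\]
which gives the first inequality. For $D^*$, the same argument applies with $P_1=\Pi_1+\partial_2\varphi$ and $P_2=-\Pi_2+\partial_1\varphi$, for which $i[P_1,P_2]=\Delta\varphi+B$.\qed

\noindent{\it Proof of Theorem \ref{main}.} We bound a single eigenfunction, then average, and then let $L\to\infty$.

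{\bf Step 1}. Work on $\Omega_L$, and let $H_L\psi=\lambda\psi$ with $\lambda\in[0,E_0]$. Since $V$ is almost surely bounded on $\Lambda_L$, the magnetic periodic extension of $\psi$ is in $H^2_{\rm loc}$. Put
\[
\kappa=B+2,\qquad\varphi=-\kappa h,\qquad\Phi=m|\psi|^2+|D\psi|^2.
\]
Apply the first inequality of Lemma \ref{carleman} to $\psi$, with the weight $\varphi+\frac12\log m$. By \eqref{mprop},
\[
\int me^{2\varphi}|D\psi|^2\ge2\int(\Delta\varphi-1-B)\,me^{2\varphi}|\psi|^2.
\]
Apply the second inequality to $D\psi$, with the weight $\varphi$. Since $|D^*D\psi|=|\lambda-B-V|\,|\psi|\le m|\psi|$,
\[
\int m^2e^{2\varphi}|\psi|^2\ge2\int(\Delta\varphi+B)\,e^{2\varphi}|D\psi|^2.
\]
Adding the two bounds gives
\[
\int m\,\Phi\,e^{2\varphi}\ge2\int(\Delta\varphi-1-B)\,\Phi\,e^{2\varphi}.
\]
By \eqref{heq}, $\Delta\varphi=\kappa m-\kappa\chi h$. Therefore
\[
\int\big((2\kappa-1)m-2-2B\big)\,\Phi\,e^{-2\kappa h}\le\int2\kappa h\,e^{-2\kappa h}\chi\,\Phi\le\int\chi\,\Phi.
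\]
As $m\ge1$, the bracket on the left is at least $1$, and $\Phi\ge|\psi|^2$. On $O_z$ we have $m\le Cm(z)$, and $|D\psi|^2\le2|\Pi\psi|^2$ everywhere. Proposition \ref{positive} then yields
\begin{align}\label{ucp}
\int e^{-2\kappa h}|\psi|^2\le C\sum_{z\text{ active}}m(z)\langle\psi,W_z\psi\rangle.
\end{align}

{\bf Step 2}. Fix $p\in(1,\alpha/2)$, and sum \eqref{ucp} over the $\psi_k$ with $\lambda_k\in I$. The right-hand side is nonnegative whether or not $\Omega_L$ occurs, by Proposition \ref{positive}. We condition its term with index $z$ on $\mathscr F_z$. Proposition \ref{average} and Lemma \ref{mmoment} give
\begin{align}\label{weighted}
\E\Big[\one_{\Omega_L}\int e^{-2\kappa h}\Theta_I\Big]
&\le C\sum_{z\in\mathcal Z_L}\E\Big[\one_{\{z\text{ active}\}}\,m(z)\Tr\big(\one_I(H_L)W_z\big)\Big]\notag\\
&\le CL^2|I|^{1-1/p}.
\end{align}
For $t\ge0$, split $\int\Theta_I$ on $\Omega_L$ according to whether $h\le t$ or $h>t$. We use \eqref{weighted} for the first part. For the second part, and on $\Omega_L^c$, we use \eqref{ldos} and Proposition \ref{weight}. The result is
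\[
\E\Tr\one_I(H_L)\le CL^2\big(e^{2\kappa t}|I|^{1-1/p}+e^{-ct}+e^{-cL^2}\big).
\]
If $0<|I|\le1$, choose $t$ so that $e^{(2\kappa+c)t}=|I|^{-(1-1/p)}$. This proves (i) with
\[
\theta=\Big(1-\frac1p\Big)\frac c{2\kappa+c}.
\]
If $|I|=0$, let $t\to\infty$. If $|I|>1$, use \eqref{ldos}.

{\bf Step 3}. Apply (i) with $E_0+1$ in place of $E_0$, and let $I'\subset(-1,E_0+1)$ be open. Since $H_L\ge0$, Proposition \ref{limit} and Fatou's lemma give
\[
\nu(I')\le\liminf_{L\to\infty}L^{-2}\,\E\Tr\one_{I'}(H_L)\le C|I'|^\theta.
\]
Taking the infimum over open sets $I'\supset I$ proves (ii).\qed

\subsection{Proof of Theorem \ref{main2}}

Here the tail of $W_z$ takes the place of the Carleman estimate. Fix $\varepsilon>0$ and $p\in(1,\alpha/2)$. By \eqref{Wtail} and the hypothesis on $U'$, every active site satisfies $W_z(x)\ge c_\varepsilon e^{-\varepsilon|x-z|^2}$ outside $O_z$.

Let $\Omega'_L$ be the event that some site is active. On this event, let $d(x)$ be the distance from $x\in\Lambda_L$ to the nearest active site. For an eigenfunction with eigenvalue at most $E_0$, Proposition \ref{positive} gives
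\[
\int_{\Lambda_L}e^{-\varepsilon d(x)^2}|\psi(x)|^2\,dx\le\sum_{z\text{ active}}\int_{\Lambda_L}e^{-\varepsilon|x-z|^2}|\psi(x)|^2\,dx\le C_\varepsilon\sum_{z\text{ active}}\langle\psi,W_z\psi\rangle.
\]
By Proposition \ref{average},
\[
\E\Big[\one_{\Omega'_L}\int_{\Lambda_L}e^{-\varepsilon d^2}\Theta_I\Big]\le C_\varepsilon L^2|I|^{1-1/p}.
\]

For $x\in\Lambda_L$ and $t\le2L$, at least $ct^2-C$ sites of $\mathcal Z_L$ lie within distance $t$ of $x$. Also $d(x)\le2L$ on $\Omega'_L$. Since the sites are active independently,
\[
\Pb\big((\Omega'_L)^c\big)\le e^{-cL^2},\qquad\Pb\big(\Omega'_L\cap\{d(x)^2>t\}\big)\le Ce^{-ct},\quad t\ge0,
\]
with $c$ independent of $\varepsilon$ and $p$. Splitting according to whether $d^2\le t$, as in Step 2 above, we find
\[
\E\Tr\one_I(H_L)\le C_\varepsilon L^2\big(e^{\varepsilon t}|I|^{1-1/p}+e^{-ct}+e^{-cL^2}\big).
\]
This gives Theorem \ref{main}(i) with $\theta=(1-1/p)\,c/(c+\varepsilon)$. This exponent tends to $1-2/\alpha$ as $\varepsilon\downarrow0$ and $p\uparrow\alpha/2$. Part (ii) follows as in Step 3, and the integrability of $n$ follows as in Corollary \ref{density}.\qed

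\end{document}
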